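\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\blunt}{\mathrel{{\vdash}\mkern-6mu{\dashv}}}

\title{Local independence in linear systems with correlated errors:\\
an elementary proof of the global Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Mogensen and Hansen that
$\mu$-separation implies local independence for Ornstein-Uhlenbeck processes
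driven by correlated Brownian motions. We delete the columns of the drift matrix
that belong to the conditioning set. This does not change the relevant
filtrations, and it places the relevant coordinates in two independent
subsystems. No filtering or Riccati equations are needed. We also give short
proofs of the two accompanying graphical results, the characterization of Markov
equivalence and the coNP-completeness of deciding it.
\end{abstract}

\section{Introduction}

A global Markov property turns separation in a graph into independence in a
probability model. For stochastic processes the independence of interest is
often local independence, which says that the past of some coordinates does not
help in predicting the drift of others. \citet{didelez2008} proves a global
Markov property for point processes, and \citet{mmh2018} treat diffusions with
independent errors. \citet{eichler2007} allows correlated errors in discrete
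time.

\citet{mh2020} allow correlated errors in continuous time. Their main
probabilistic result is a global Markov property for Ornstein-Uhlenbeck
processes. The proof starts from the Kalman-Bucy filter and a partition of the
coordinates into six blocks. It establishes stabilizability and detectability,
follows a pattern of zeros through Newton's iteration for an algebraic Riccati
equation, and transfers the pattern to a differential Riccati equation. More
recently, \citet{fs2025} study Markov properties of stationary processes in
terms of conditional orthogonality. \citet{bm2026} prove Markov properties for
the sample paths of possibly nonlinear stochastic differential equations, using
the theory of cyclic structural causal models on path space, and they obtain a
Markov property for local independence by splitting the time axis. See also
\citet{kkm2026}.

We prove the theorem of Mogensen and Hansen in full, without computing any
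conditional expectation. The tools are variation of constants and two textbook
properties of conditional expectations. Two known ideas lie behind the argument.
Deleting the edges out of the conditioning set is a standard way to test
$d$-separation in Bayesian networks \citep{darwiche2009}. Comparing the
filtration of a linear system under feedback with that of the uncontrolled
system is a standard step towards the separation principle of stochastic control
\citep{wonham1968,gl2013}. Our observation is that the deleted edges act as a
linear feedback from the conditioning set, so the deletion can be carried out on
the process itself.

Section \ref{sec:LI} defines local independence. Section \ref{sec:graphs}
introduces the graphs and contains the theorem and its complete proof. Sections
\ref{sec:ME} and \ref{sec:dec} are independent of that proof and give short
proofs of the two main graphical results of \cite{mh2020}. All comparisons and
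theorem numbers refer to the arXiv version of \cite{mh2020} from May 2020.

\section{Local independence}
\label{sec:LI}

The whole argument can be seen in a small system.

\begin{exmp}
\label{ex:cycle}
Let $W^1,\ldots,W^4$ be independent Brownian motions, let $X_0=0$, and let
\begin{align*}
\md X^\alpha_t &= (X^\beta_t-X^\alpha_t)\md t+\md W^1_t, &
\md X^\gamma_t &= (X^\alpha_t-X^\gamma_t)\md t+\md W^1_t+\md W^2_t,\\
\md X^\delta_t &= (X^\gamma_t-X^\delta_t)\md t+\md W^3_t, &
\md X^\beta_t &= (X^\delta_t-X^\beta_t)\md t+\md W^3_t+\md W^4_t.
\end{align*}
We observe $X^\beta$ and $X^\gamma$, and ask if the past of $X^\alpha$ would
help in predicting the drift of $X^\beta$. Removing the observed coordinates
from all four drifts gives
\begin{align*}
\md Z^\alpha_t &= -Z^\alpha_t\md t+\md W^1_t, &
\md Z^\gamma_t &= Z^\alpha_t\md t+\md W^1_t+\md W^2_t,\\
\md Z^\delta_t &= -Z^\delta_t\md t+\md W^3_t, &
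\md Z^\beta_t &= Z^\delta_t\md t+\md W^3_t+\md W^4_t,
\end{align*}
with $Z_0=0$. The two rows are now independent. Lemma \ref{lem:filt} will show
that $X-Z$ can be computed from the past of $(X^\beta,X^\gamma)$, and also from
the past of $(Z^\beta,Z^\gamma)$. The question is therefore whether $Z^\alpha$
helps in predicting $Z^\delta_t$ from $(Z^\beta,Z^\gamma)$, and by independence
it does not.
\end{exmp}

Let $V=\{1,\ldots,n\}$. An \emph{Ornstein-Uhlenbeck process} is a continuous
process $X=(X_t)_{t\geq0}$ in $\mathbb{R}^n$ such that
\begin{equation}
\label{eq:X}
X_t=X_0+\int_0^t\lambda_s\md s+\sigma W_t,\qquad \lambda_t=MX_t+a,
\end{equation}
where $W$ is a standard Brownian motion, $M$ and $\sigma$ are constant matrices,
and $a$ is a constant vector. We put $\Sigma=\sigma\sigma^T$. After discarding a
null set, \eqref{eq:X} holds for every sample path. The \emph{regular} processes
of \cite{mh2020} are those for which $\sigma$ is invertible and $a=-M\mu$ for
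some vector $\mu$.

For $D\subseteq V$, let $X^D$ denote the coordinates in $D$, let $\G_t^D$ be the
$\sigma$-algebra generated by $(X_s^D)_{s\leq t}$, and let $\F_t^D$ be the
completion of $\bigcap_{u>t}\G_u^D$.

\begin{defn}[Local independence]
For $A,B,C\subseteq V$, we call $B$ \emph{locally independent} of $A$ given $C$
if, for all $\beta\in B$ and $t\geq0$,
$$
E(\lambda_t^\beta\mid\F_t^{A\cup C})=E(\lambda_t^\beta\mid\F_t^{C})
\quad\text{almost surely.}
$$
\end{defn}

\section{Directed correlation graphs}
\label{sec:graphs}

We use the terminology of \cite{mh2020}. A \emph{directed correlation graph}
(cDG) has \emph{directed} edges, $\alpha\rightarrow\beta$, which may be loops,
and symmetric \emph{blunt} edges, $\alpha\blunt\beta$, between distinct nodes.
The edge $\alpha\rightarrow\beta$ has a \emph{tail} at $\alpha$ and a
\emph{head} at $\beta$. Blunt edges have neither. We write $\pa(B)$ for the set
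of nodes with a directed edge into a node of $B$, and $\an(B)$ for the set of
nodes with a directed path to $B$. Trivial paths count, so $B\subseteq\an(B)$.

A \emph{walk} may repeat nodes and edges, and it is \emph{trivial} if it has no
edges. A \emph{path} is a walk without repeated nodes. A nonendpoint occurrence
of a node on a walk is a \emph{noncollider} if at least one of its two edges on
the walk has a tail there. Otherwise it is a \emph{collider}.

\begin{defn}[$\mu$-separation \cite{mhAOS,mh2020}]
A nontrivial walk from $\alpha$ to $\beta$ is \emph{$\mu$-connecting} given $C$
if $\alpha\notin C$, its colliders are in $\an(C)$, its noncolliders are outside
$C$, and its last edge has a head at $\beta$. If no such walk leads from a node
of $A$ to a node of $B$, then $B$ is \emph{$\mu$-separated} from $A$ given $C$.
\end{defn}

The \emph{canonical local independence graph} of \eqref{eq:X} is the cDG on $V$
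in which $\alpha\rightarrow\beta$ exactly when $M_{\beta\alpha}\neq0$, and
$\alpha\blunt\beta$ exactly when $\alpha\neq\beta$ and
$\Sigma_{\alpha\beta}\neq0$.

\subsection{A global Markov property}

\begin{thm}
\label{thm:main}
Let $X$ be an Ornstein-Uhlenbeck process with canonical local independence graph
$\D$. Suppose that the entries of $X_0$ are independent and integrable, and that
$X_0$ is independent of $W$. For all $A,B,C\subseteq V$, if $B$ is
$\mu$-separated from $A$ given $C$ in $\D$, then $B$ is locally independent of
$A$ given $C$.
\end{thm}

Theorem 16 of \cite{mh2020} is the case in which $X$ is regular and $X_0$ is
nondegenerate Gaussian. The sets $A,B,C$ may overlap, and $M$ need not be
stable.

\subsection{Proof of Theorem \ref{thm:main}}

Replacing $A$ by $A\setminus C$ changes neither the hypothesis nor the
conclusion, so we assume that $A\cap C=\emptyset$. Write $M=K+L$, where $K$
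keeps the columns of $M$ indexed by $C$, $L$ keeps the other columns, and the
remaining entries are zero. Let $N_t=X_0+\sigma W_t$ and define $Z$, path by
path, as the unique continuous solution of
\begin{equation}
\label{eq:Z}
Z_t=N_t+\int_0^t LZ_s\md s.
\end{equation}
Let $\D^-$ be $\D$ with all directed edges out of nodes in $C$ deleted. Then
$\alpha\rightarrow\beta$ is in $\D^-$ if and only if $L_{\beta\alpha}\neq0$.

\begin{lem}
\label{lem:filt}
The process $Y=X-Z$ is adapted to $(\G_t^C)$. For every $D\supseteq C$, the
$\sigma$-algebra $\G_t^D$ is generated by $(Z_s^D)_{s\leq t}$.
\end{lem}

\begin{proof}
The noise cancels when \eqref{eq:Z} is subtracted from \eqref{eq:X}. Thus $Y$ is
continuously differentiable, $Y_0=0$, and
$$
\dot Y=MX+a-LZ=LY+(KX+a)=MY+(KZ+a).
$$
Variation of constants, applied to each of the last two expressions, gives
$$
Y_t=\int_0^t e^{(t-s)L}(KX_s+a)\md s=\int_0^t e^{(t-s)M}(KZ_s+a)\md s.
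$$
The matrix $K$ only reads the coordinates in $C$. Hence $Y_t$ is a measurable
function of $(X_s^C)_{s\leq t}$, and also of $(Z_s^C)_{s\leq t}$. For
$D\supseteq C$, the identities $Z^D=X^D-Y^D$ and $X^D=Z^D+Y^D$ now give the two
inclusions between the $\sigma$-algebras.
\end{proof}

\begin{lem}
\label{lem:split}
There are disjoint sets $R,S\subseteq V$, with no blunt edge between them, such
that each contains all its parents in $\D^-$ and
$$
A\subseteq R,\qquad \pa_\D(B)\setminus C\subseteq S,\qquad C\subseteq R\cup S.
$$
\end{lem}

\begin{proof}
Call a walk in $\D^-$, possibly trivial, \emph{open} if it starts in $A$ and all
its colliders are in $C$. Let $C_1$ be the set of nodes in $C$ at which an open
walk ends, let $C_2=C\setminus C_1$, and let $P=\pa_\D(B)\setminus C$. The sets
$$
R=\an_{\D^-}(A\cup C_1),\qquad S=\an_{\D^-}(P\cup C_2)
$$
contain their parents in $\D^-$ and satisfy the three inclusions.

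Suppose that they intersect or are joined by a blunt edge. Then $\D^-$ contains
a walk without colliders from some $\rho\in A\cup C_1$ to some
$\tau\in P\cup C_2$, of the form
$$
\rho\leftarrow\cdots\leftarrow\gamma\rightarrow\cdots\rightarrow\tau
\qquad\text{or}\qquad
\rho\leftarrow\cdots\leftarrow\gamma\blunt\delta\rightarrow\cdots\rightarrow\tau,
$$
where the directed parts may be trivial. If $\rho\in A$, this walk is open. If
$\rho\in C_1$, we precede it by an open walk ending at $\rho$, and the result is
open because $\rho\in C$. In both cases an open walk ends at $\tau$. This rules
out $\tau\in C_2$, so $\tau\in P$ and $\D^-$ has an edge $\tau\rightarrow\beta$
with $\beta\in B$. Appending this edge creates no collider and gives an open
walk with a head at $\beta$. Its noncolliders are outside $C$, since no edge of
$\D^-$ has a tail in $C$. It is therefore $\mu$-connecting from $A$ to $B$ given
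$C$ in $\D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $R$ and $S$ from Lemma \ref{lem:split}. As $\Sigma_{RS}=0$, the jointly
Gaussian processes $(\sigma W)^R$ and $(\sigma W)^S$ are independent. By the
assumptions on $X_0$, so are $N^R$ and $N^S$. Since $R$ contains its parents in
$\D^-$, the rows of \eqref{eq:Z} indexed by $R$ form the closed system
$Z_t^R=N_t^R+\int_0^tL_{RR}Z_s^R\md s$. Its solution,
$$
Z_t^R=N_t^R+\int_0^t e^{(t-s)L_{RR}}L_{RR}N_s^R\md s,
$$
is a function of $N^R$. The same holds for $S$. Hence \emph{$Z^R$ and $Z^S$ are
independent}.

Fix $\beta\in B$ and $u>t\geq0$, and write
$$
\lambda_t^\beta=\xi+(LY_t+KX_t+a)^\beta,\qquad \xi=(LZ_t)^\beta.
$$
Both $\lambda_t^\beta$ and $\xi$ are integrable, each being a linear function of
$X_0$ plus a Gaussian variable. The second summand is $\G_u^C$-measurable by
Lemma \ref{lem:filt}. The variable $\xi$ is a function of $Z^S$, because it only
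involves coordinates in $\pa_\D(\beta)\setminus C$.

Let $\mathcal{R}$ and $\mathcal{S}$ be the $\sigma$-algebras generated up to
time $u$ by $Z^{(A\cup C)\cap R}$ and $Z^{C\cap S}$, respectively. Lemma
\ref{lem:filt} gives $\G_u^{A\cup C}=\mathcal{R}\vee\mathcal{S}$ and
$\mathcal{S}\subseteq\G_u^C$. Since $\mathcal{R}$ is independent of the pair
$(\xi,\mathcal{S})$, it can be dropped from the conditioning
\cite[Section 9.7]{williams1991}:
$$
E(\xi\mid\G_u^{A\cup C})=E(\xi\mid\mathcal{S}).
$$
Thus $E(\lambda_t^\beta\mid\G_u^{A\cup C})$ has a $\G_u^C$-measurable version,
and so
$$
E(\lambda_t^\beta\mid\G_u^{A\cup C})=E(\lambda_t^\beta\mid\G_u^{C})
\quad\text{almost surely.}
$$
Let $u\downarrow t$ along a sequence. Conditional expectations of an integrable
variable given decreasing $\sigma$-algebras converge almost surely to the
conditional expectation given their intersection
\cite[Section 14.4]{williams1991}, and completion does not affect the limit.
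This gives
$E(\lambda_t^\beta\mid\F_t^{A\cup C})=E(\lambda_t^\beta\mid\F_t^{C})$ almost
surely.
\end{proof}

\begin{rem}
Apart from integrability and continuity, the only property of $N$ that we used
is that $N^R$ and $N^S$ are independent whenever $R$ and $S$ are disjoint and
not joined by a blunt edge. The proof therefore applies to any continuous noise
with this property and with $E\sup_{s\leq t}|N_s|<\infty$ for all $t$, Gaussian
or not.
\end{rem}

\section{Markov equivalence of directed correlation graphs}
\label{sec:ME}

We turn to the graphical results of \cite{mh2020}. Two cDGs on $V$ are
\emph{Markov equivalent} if they have the same $\mu$-separations. A
\emph{collider walk} is a walk without noncolliders, and its endpoints are
\emph{collider connected}. A set $H$ is \emph{ancestral} if $H=\an(H)$, and
$\D_H$ denotes the subgraph induced by $H$.

For two cDGs with the same directed edges, a collider path $\omega$ in one is
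\emph{covered} in the other if the other has a collider path with the same
endpoints and with all its nodes in $\an(\omega)$, the set of ancestors of nodes
on $\omega$. The graphs are \emph{collider equivalent} if each covers all
collider paths of the other.

The next proposition is a form of the augmentation criterion
\citep{richardson2003,mhAOS}. Mogensen and Hansen remark that their
characterization can be derived from that criterion. We follow this route and
include the proof.

\begin{prop}
\label{prop:aug}
Let $\D$ be a cDG, let $\alpha\notin C$, and let
$H=\an(\{\alpha\}\cup\pa(\beta)\cup C)$. There is a $\mu$-connecting walk from
$\alpha$ to $\beta$ given $C$ if and only if there is a sequence
$\gamma_0,\ldots,\gamma_k$ in $H\setminus C$, $k\geq0$, with $\gamma_0=\alpha$
and $\gamma_k\in\pa(\beta)$, in which consecutive nodes are collider connected
in $\D_H$.
\end{prop}

\begin{proof}
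Call a walk in $\D_H$ \emph{admissible} if it leads from $\alpha$ to
$\pa(\beta)\setminus C$ and has no noncollider in $C$. By cutting walks at their
noncolliders, and by concatenating collider walks, we see that the sequence
exists if and only if an admissible walk exists.

Removing the last edge of a $\mu$-connecting walk leaves an admissible walk.
Indeed, the new last node is $\alpha$ or a former noncollider, so it is outside
$C$. Every node on the remaining walk is an ancestor of an endpoint or of a
collider, so it is in $H$.

Conversely, take an admissible walk with as few colliders outside $\an(C)$ as
possible, and suppose that $\gamma$ is such a collider. There is a directed path
$\pi$, possibly trivial, from $\gamma$ to $\alpha$ or to $\pa(\beta)$, and it
lies in $H\setminus C$. In the first case, replace the part of the walk before
$\gamma$ by the reverse of $\pi$. In the second, replace the part after $\gamma$
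by $\pi$. The new walk is admissible and has fewer colliders outside $\an(C)$, a
contradiction. So all colliders are in $\an(C)$, and appending the directed edge
into $\beta$ gives a $\mu$-connecting walk.
\end{proof}

\begin{thm}[{\cite[Theorems 31 and 36]{mh2020}}]
\label{thm:ME}
For cDGs $\D_1$ and $\D_2$ on $V$ that contain every loop, the following are
equivalent.
\begin{enumerate}
\item[(i)] They are Markov equivalent.
\item[(ii)] They have the same directed edges, and for every ancestral set $H$
the same pairs are collider connected in $(\D_1)_H$ and $(\D_2)_H$.
\item[(iii)] They have the same directed edges and are collider equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:aug} shows that (ii) implies (i). For the converse we
apply it twice. With $C=V\setminus\{\alpha\}$, the sequence exists exactly when
$\alpha\rightarrow\beta$, so the separations determine the directed edges. Next,
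let $\alpha\neq\beta$ lie in an ancestral set $H$ and take
$C=H\setminus\{\alpha,\beta\}$. Since $\beta\in\pa(\beta)\subseteq H$, the set in
the proposition is $H$. The sequence can only use $\alpha$ and $\beta$, so it
exists exactly when these two nodes are collider connected in the graph induced
by $H$. Hence (i) implies (ii).

A shortest collider walk between two nodes is a path. A collider path $\omega$
of $\D_1$ is therefore covered in $\D_2$ exactly when its endpoints are collider
connected in $(\D_2)_{\an(\omega)}$, and likewise with the graphs interchanged.
As $\an(\omega)$ is the smallest ancestral set containing $\omega$, (ii) and
(iii) are equivalent.
\end{proof}

\section{Deciding Markov equivalence}
\label{sec:dec}

A \emph{blunt component} is a connected component of the graph formed by all
nodes and the blunt edges. On a collider walk, every edge between two
nonendpoint nodes is blunt. It follows, as noted in \cite{mh2020}, that
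\begin{equation}
\label{eq:cc}
\begin{gathered}
\text{two nodes are collider connected if and only if}\\
\text{both lie in } U\cup\pa(U) \text{ for some blunt component } U.
\end{gathered}
\end{equation}
The reduction below is a variant of the one in \cite{mh2020}, from which we take
the idea of encoding truth assignments by ancestral sets.

\begin{thm}[{\cite[Theorem 42]{mh2020}}]
Markov equivalence of cDGs is a coNP-complete decision problem.
\end{thm}

\begin{proof}
Inequivalence is certified by a triple $(\alpha,\beta,C)$ on which the graphs
disagree. Proposition \ref{prop:aug} and \eqref{eq:cc} allow us to check it in
polynomial time, so the problem is in coNP.

Let $\varphi$ be a formula in conjunctive normal form with variables $x_i$ and
$m\geq1$ clauses. The graph $\D$ has nodes $\alpha,\beta,\varepsilon$, nodes
$x_i,\neg x_i,\eta_i$ for each variable, and an \emph{occurrence} node
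$(j,\ell)$ for each literal $\ell$ in clause $j$. Its edges are all loops and all
edges of the forms
\begin{gather*}
\varepsilon\rightarrow\alpha,\qquad \alpha\rightarrow\ell,\qquad
\ell\rightleftarrows(j,\ell),\qquad \beta\rightarrow\eta_i\rightarrow\neg x_i,\\
x_i\blunt\eta_i,\qquad \varepsilon\blunt(1,\ell),\qquad
(j,\ell)\blunt(j+1,\ell'),\qquad (m,\ell)\blunt\beta,
\end{gather*}
where $\ell$ and $\ell'$ range over literals. Let $\D^+$ be $\D$ with the edge
$\alpha\blunt\varepsilon$ added. Both graphs can be built in polynomial time. We
show that they are inequivalent exactly when $\varphi$ is satisfiable.

Let $H$ be ancestral. If $\alpha\notin H$, then $\D_H=\D_H^+$. Otherwise
$\varepsilon\in H$, and the new edge merges $\{\alpha\}$ with the blunt component
$U$ of $\varepsilon$ in $\D_H$. By \eqref{eq:cc}, its only effect is to make
$\alpha$ collider connected to all of $\pa(U)$, a set consisting of $U$ and some
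literals. Each node of $\pa(U)$ other than $\beta$ is already collider connected
to $\alpha$ in $\D_H$, through $\varepsilon\rightarrow\alpha$,
$\alpha\rightarrow\ell$, or $\alpha\rightarrow\ell\leftarrow(j,\ell)$. So the
collider connections differ exactly when $\beta\in U$ while $\alpha$ and $\beta$
are not collider connected in $\D_H$.

Now $\beta\in U$ if and only if $H$ contains $\beta$ and an occurrence from every
clause. Apart from loops, the children of $\alpha$ are the literals and those of
$\beta$ are the $\eta_i$. By \eqref{eq:cc}, $\alpha,\beta\in H$ are thus collider
connected in $\D_H$ if and only if $\{x_i,\eta_i\}\subseteq H$ for some $i$. By
Theorem \ref{thm:ME}, the graphs are inequivalent exactly when some ancestral set
contains $\alpha$, $\beta$, and an occurrence from every clause, but no pair
$\{x_i,\eta_i\}$.

The literals in such a set meet every clause, because $\ell\rightarrow(j,\ell)$.
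They include no complementary pair, because $\eta_i\rightarrow\neg x_i$. Hence
$\varphi$ is satisfiable. Conversely, a satisfying assignment gives such a set:
take $\alpha,\beta,\varepsilon$, the true literals, their occurrences, and the
$\eta_i$ for which $x_i$ is false.
\end{proof}

\section{Conclusion}

For a linear system, the edges out of the conditioning set can be removed from
the dynamics without changing the observed information. After this removal, the
global Markov property follows from the independence of two subsystems.
Linearity is what makes $X-Z$ computable from the conditioning set in Lemma
\ref{lem:filt}, so the argument does not address the conjecture in \cite{mh2020}
about general It\^o processes.

\end{document}
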